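\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Elementary proofs of sharp moduli of continuity]{Elementary proofs of sharp moduli of continuity for Gaussian fields and stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Zhang showed that a bound on the correlations of pairs of increments gives the exact uniform and local moduli of continuity of a Gaussian field, and they found these moduli for a critical stochastic heat equation. We give short, elementary proofs of these theorems. All lower bounds come from the disjointness of certain translates of a cube, and all upper bounds come from one chaining lemma. For the equation, three one-dimensional integrals and a time inversion replace the localization and linearization estimates. Slepian's and Borell's inequalities are needed only to recover the numerical constants in the anisotropic statements.
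\end{abstract}
\maketitle

\section{Introduction}

The largest increment of Brownian motion over subintervals of $[0,1]$ of length $h$ has order $\sqrt{h\log(1/h)}$, by L\'evy's theorem. At a fixed point, the law of the iterated logarithm gives the smaller envelope $\sqrt{h\log\log(1/h)}$. Both results have been extended to other Gaussian processes, often under stationarity or concavity hypotheses \cite{M68,Kono,MR}, and to anisotropic fields by means of strong local nondeterminism (SLND) \cite{MWX13,LX23}. The latter is a lower bound for the variance of the field at one point, given its values at arbitrarily many others.

Lee and Zhang \cite{LZ} recently showed that it is enough to condition one increment on one other increment. The purpose of this paper is to give simpler proofs of their main results, which are the four theorems below.

Let $I\subset\R^N$ be a compact box with non-empty interior, and let $\{X(t)\}_{t\in I}$ be a centered real Gaussian field with continuous paths. Put $\sigma(t,s)=\|X(t)-X(s)\|_2$. In the first two theorems we assume that $\sigma(t,s)\asymp\varphi(|t-s|)$ on $I\times I$, for a continuous non-decreasing function $\varphi$ that is regularly varying at $0$ with index in $[0,1]$.

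\begin{theorem}[{\cite[Theorem 1.1]{LZ}}]\label{th:um}
Assume that
\begin{equation}\label{um:phi}
\int_0^h\frac{\varphi(r)\dd r}{r\sqrt{\log(1/r)}}\lesssim\varphi(h)\sqrt{\log(1/h)}=o(1)\qquad(h\to0^+).
\end{equation}
Assume also that, for some $C_0,\rho,a_0>0$ and all small $h>0$,
\begin{equation}\label{um:cv}
\Var\big(X(t)-X(s)\mid X(t')-X(s')\big)\ge C_0\,\sigma^2(t,s)
\end{equation}
whenever $|t-s|\le h$, $|t'-s'|\le h$ and $|s-s'|\ge a_0h^\rho$. Then there is a constant $K_1\in(0,\infty)$ such that
\[
\limsup_{|t-s|\to0}\frac{|X(t)-X(s)|}{\varphi(|t-s|)\sqrt{\log(1/|t-s|)}}=K_1\quad\text{a.s.}
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{LZ}}]\label{th:lm}
Let $t_0\in I$, and assume that
\begin{equation}\label{lm:phi}
\int_0^1\frac{\varphi(hr)\dd r}{r\sqrt{\log(2/r)}}\lesssim\varphi(h)\sqrt{\log\log(1/h)}=o(1)\qquad(h\to0^+).
\end{equation}
Assume also that there are $a>1$, $C_0>0$ and points $t_n\in I$, $n\ge n_0$, with $|t_n-t_0|=a^{-n}$ and
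\begin{equation}\label{lm:cv}
\Var\big(X(t_n)-X(t_0)\mid X(t_m)-X(t_0)\big)\ge C_0\,\sigma^2(t_n,t_0)\qquad(m>n\ge n_0).
\end{equation}
Then there is a constant $K_2\in(0,\infty)$ such that
\[
\limsup_{t\to t_0}\frac{|X(t)-X(t_0)|}{\varphi(|t-t_0|)\sqrt{\log\log(1/|t-t_0|)}}=K_2\quad\text{a.s.}
\]
\end{theorem}

The other two theorems concern the mild solution of
\begin{equation}\label{SPDE}
\partial_tu=-(-\Delta)^{\alpha/2}u+\dot W\quad\text{on }(0,\infty)\times\R,\qquad u(0,\cdot)=0,
\end{equation}
where $\alpha\in(0,2]$, $H\in(1/2,1)$, and $\dot W$ is centered Gaussian noise with covariance $|t-s|^{2H-2}\delta(x-y)$. The case $2H\alpha=3$ is critical for spatial differentiability, and its exact uniform modulus had been left open in \cite{HSWX20,CLX}. For $z=(t,x)$ write
\[
\phi(z)=|t|^{1/\alpha}\vee|x|\sqrt{\log_+(1/|x|)}.
\]

\begin{theorem}[{\cite[Theorem 1.5]{LZ}}]\label{th:um:SPDE}
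Let $2H\alpha=3$, $t_0>0$ and $x_0\in\R$, and let $I\times J\subset(0,\infty)\times\R$ be a compact rectangle. Each of the following is a.s.\ equal to a constant in $(0,\infty)$:
\begin{align*}
K_3&=\limsup_{x,y\in J,\ |x-y|\to0}\frac{|u(t_0,x)-u(t_0,y)|}{|x-y|\log(1/|x-y|)},\\
K_4&=\limsup_{t,s\in I,\ |t-s|\to0}\frac{|u(t,x_0)-u(s,x_0)|}{|t-s|^{1/\alpha}\sqrt{\log(1/|t-s|)}},\\
K_5&=\limsup_{z,z'\in I\times J,\ |z-z'|\to0}\frac{|u(z)-u(z')|}{\phi(z-z')\sqrt{\log(1/\phi(z-z'))}}.
\end{align*}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{LZ}}]\label{th:lm:SPDE}
Let $2H\alpha=3$ and $z_0=(t_0,x_0)\in(0,\infty)\times\R$. Each of the following is a.s.\ equal to a constant in $(0,\infty)$:
\begin{align*}
K_6&=\limsup_{h\to0}\frac{|u(t_0,x_0+h)-u(t_0,x_0)|}{|h|\sqrt{\log(1/|h|)\log\log\log(1/|h|)}},\\
K_7&=\limsup_{h\to0}\frac{|u(t_0+h,x_0)-u(t_0,x_0)|}{|h|^{1/\alpha}\sqrt{\log\log(1/|h|)}},\\
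K_8&=\limsup_{z\to z_0}\frac{|u(z)-u(z_0)|}{\phi(z-z_0)\sqrt{\log\log(1/\phi(z-z_0))}}.
\end{align*}
\end{theorem}

In \cite{LZ}, the uniform and local moduli are treated separately, using Dudley's entropy theorems, Borell's inequality and Slepian's lemma. For \eqref{SPDE}, that paper also needs a space-time localization of the increments, a gradient estimate for the stable heat kernel, a frequency truncation, error bounds for an approximate derivative, and the SLND in time proved in \cite{CLX}.

Our proofs of Theorems \ref{th:um}--\ref{th:lm:SPDE} use none of these tools. They rest on three observations.
\begin{itemize}
\item A correlation bound for $m$ increments makes $m$ translates of a cube in $\R^m$ disjoint, so the cube has small probability. This gives every lower bound. In the local case, one takes the increments with indices $m<n\le2m$.
\item If the nets in a chaining argument are chosen by cardinality, the chaining sum is bounded directly by the integrals in \eqref{um:phi} and \eqref{lm:phi}. This gives the uniform and local upper bounds together.
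\item The spatial results for \eqref{SPDE} depend only on the order of magnitude of a spectral density. After a time inversion, the triple logarithm in $K_6$ is an ordinary iterated logarithm.
\end{itemize}

The individual devices are classical. Translating a symmetric set is the method of the proof of the dual Sudakov inequality in \cite[Section 3.3]{LT}; see \cite[Section 5.2]{PZ} for a recent related proof of Sudakov's minoration without comparison inequalities. Chaining along doubly exponential nets goes back to Fernique \cite{Fernique,MS70}. The zero-one law is proved essentially as in \cite[Lemma 7.1.1]{MR} and \cite{LZ}, and our choices of test increments follow or adapt those of \cite{LZ}. The comparison of $u(\cdot,x)$ with fractional Brownian motion is an $L^2$ form of the decomposition used by Tudor and Xiao \cite{TX17}. The Fourier representation of $u$ and the orders of the variances of its increments are known \cite{HSWX20,LX23,CLX}, but we derive what we use.

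Section \ref{s:general} states the anisotropic theorems of \cite{LZ}, including their constants. Section \ref{s:pre} contains three lemmas, from which Section \ref{s:pf:general} derives those theorems. Theorems \ref{th:um} and \ref{th:lm} are deduced in Section \ref{s:pf:main}, and Theorems \ref{th:um:SPDE} and \ref{th:lm:SPDE} in Section \ref{s:SPDE}.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Minimum and maximum are denoted by $\wedge$ and $\vee$, and $\log_+x=\log(x\vee e)$. The $L^2(\P)$ norm is $\|\cdot\|_2$, and $\Corr$ is the correlation coefficient. Finally, $\limsup_{|t-s|\to0}$ stands for $\lim_{h\to0^+}\sup_{0<|t-s|<h}$.

\section{General results}\label{s:general}

\begin{assumption}\label{a:sigma}
For $1\le i\le N$, the function $\phi_i:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, vanishes exactly at $0$, and is regularly varying at $0$ with index in $[0,1]$. Moreover, on $I\times I$,
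\[
\sigma(t,s)\le C_2\,\phi(t-s),\qquad\text{where }\phi(t^1,\dots,t^N)=\max_i\phi_i(|t^i|).
\]
\end{assumption}

Note that $\phi(t-s)\to0$ if and only if $|t-s|\to0$. Write $f^{-1}(x)=\inf\{r\ge0:f(r)\ge x\}$ and put $\psi=\prod_i\phi_i^{-1}$. We use these functions only near $0$. There $\phi_i(\phi_i^{-1}(h))=h$, and $\psi$ is strictly increasing and left-continuous, with $\psi(0+)=0$. Hence
\begin{equation}\label{inv}
\psi^{-1}(\psi(h))=h,\qquad \psi(\psi^{-1}(x))\le x\le\psi(2\psi^{-1}(x)).
\end{equation}
Regular variation gives $\phi_i(r/2)\ge\phi_i(r)/3$ for small $r$. By iteration, $\phi_i(r)\ge r^2$ for small $r$, and so
\begin{equation}\label{psi:bd}
\psi(h)\le\sqrt h\qquad\text{for small }h.
\end{equation}

\begin{theorem}\label{th:um:aniso}
Let Assumption \ref{a:sigma} hold, and suppose that
\[
C_3:=\limsup_{x\to0^+}\frac1{\psi^{-1}(x)\sqrt{\log(1/x)}}\int_0^x\frac{\psi^{-1}(r)\dd r}{r\sqrt{\log(1/r)}}<\infty.
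\]
\textup{(i)} There is a constant $C\le128\,C_2(1+C_3)$ such that
\[
\limsup_{|t-s|\to0}\frac{|X(t)-X(s)|}{\phi(t-s)\sqrt{\log(1/\psi(\phi(t-s)))}}=C\quad\text{a.s.}
\]
\textup{(ii)} Let $C_1,A_0,\rho>0$ and $\kappa\in[0,1)$. Suppose that $\sigma(t,s)\ge C_1\phi(t-s)$ on $I\times I$ and that, for all small $h$,
\[
\Corr\big(X(t)-X(s),X(t')-X(s')\big)\le\kappa
\]
whenever $\phi(t-s),\phi(t'-s')\in(0,h]$ and $\phi(s-s')\ge\psi^{-1}(A_0\psi(h)^\rho)$. Then $C\ge C_1\sqrt{2\rho(1-\kappa)}$.
\end{theorem}

\begin{theorem}\label{th:lm:aniso}
Let $t_0\in I$ and $\rho,\gamma>0$. Consider either of the cases
\[
(1)\ \ \ell(x)=\log\log x,\ \ h_n=e^{-\rho n^\gamma};\qquad\quad(2)\ \ \ell(x)=\log x,\ \ h_n=n^{-\gamma}.
\]
Let Assumption \ref{a:sigma} hold, and suppose that
\[
C_4:=\limsup_{x\to0^+}\frac1{\psi^{-1}(x)\sqrt{\ell(1/x)}}\int_0^1\frac{\psi^{-1}(xr)\dd r}{r\sqrt{\log(2/r)}}<\infty.
\]
\textup{(i)} There is a constant $C$ such that
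\[
\limsup_{t\to t_0}\frac{|X(t)-X(t_0)|}{\phi(t-t_0)\sqrt{\ell(1/\psi(\phi(t-t_0)))}}=C\quad\text{a.s.}
\]
It satisfies $C\le(\sqrt2+128\,C_4)C_2$ in Case $(1)$, and $C\le128\,C_4C_2$ in Case $(2)$.

\noindent\textup{(ii)} Let $C_1>0$ and $\kappa\in[0,1)$. Suppose that $\sigma(t,s)\ge C_1\phi(t-s)$ on $I\times I$. Suppose also that there are $t_n\in I$, $n\ge n_0$, with $\psi(\phi(t_n-t_0))\asymp h_n$, such that the increments $X(t_n)-X(t_0)$ have pairwise correlations at most $\kappa$. Then $C\ge C_1\sqrt{2(1-\kappa)/\gamma}$.
\end{theorem}

Taking $\kappa=\sqrt{1-C_0}$ gives Theorems 2.4 and 2.7 of \cite{LZ}, with the value $256$ for the universal constant $K$ there. In Case (2), the upper bound in \cite{LZ} has an additional non-negative term, which turns out to be unnecessary.

\section{Preliminaries}\label{s:pre}

Let $P$ be $I\times I$ or $I\times\{t_0\}$, and let $w$ be a positive function on the pairs in $P$ that are near but off the diagonal. Every limit in this paper has the form
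\[
\Lambda=\limsup_{(t,s)\in P,\ |t-s|\to0}\frac{|X(t)-X(s)|}{w(t,s)}.
\]
Since $X$ is continuous and the graph of $w$ is separable, the suprema involved may be restricted to a fixed countable set of pairs.

\begin{lemma}[Zero-one law]\label{lem:01}
If $\sigma(t,s)/w(t,s)\to0$ uniformly on $P$ as $|t-s|\to0$, then $\Lambda$ is a.s.\ equal to a constant in $[0,\infty]$.
\end{lemma}

\begin{proof}
Let $(\xi_k)$ be an orthonormal basis of the closed span of $X$ in $L^2(\P)$. The projection of $(X(t)-X(s))/w(t,s)$ on the span of $\xi_1,\dots,\xi_n$ has absolute value at most $(\sigma/w)\sum_{k\le n}|\xi_k|$. Subtracting it therefore leaves $\Lambda$ unchanged, so $\Lambda$ is independent of $(\xi_1,\dots,\xi_n)$ for every $n$. Being a.s.\ a function of $(\xi_k)$, it is independent of itself.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\kappa\in[0,1)$ and $A>0$. Suppose that, along a sequence $m\to\infty$, there are $m$ pairs $(t_i,s_i)\in P$ with $t_i\ne s_i$ and $\max_i|t_i-s_i|\to0$, such that the increments $X(t_i)-X(s_i)$ have pairwise correlations at most $\kappa$, and
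\[
w(t_i,s_i)\le(A+o(1))\,\sigma(t_i,s_i)\sqrt{\log m}\qquad\text{uniformly in }i.
\]
Then $\Lambda\ge(1-\kappa)/(2A)$ a.s.
\end{lemma}

\begin{proof}
Let $Y_i=(X(t_i)-X(s_i))/\sigma(t_i,s_i)$, and let $v_1,\dots,v_m$ be the columns of the covariance matrix of $Y=(Y_1,\dots,Y_m)$. Put $\lambda=\sqrt{\log m}$, and let $B\subset\R^m$ be the open cube with center $0$ and side $(1-\kappa)\lambda$. The cubes $B+\lambda v_i$ are disjoint, because the $i$th coordinate of $v_i-v_j$ is at least $1-\kappa$ for $j\ne i$. By the Gaussian shift formula and symmetry,
\begin{align*}
\P\{Y\in B+\lambda v_i\}&=\E\big[e^{-\lambda Y_i-\lambda^2/2};\,Y\in B\big]\\
&=m^{-1/2}\,\E[\cosh(\lambda Y_i);\,Y\in B]\ge m^{-1/2}\,\P\{Y\in B\}.
\end{align*}
Summing over $i$ gives
\begin{equation}\label{cube}
\P\Big\{\max_i|Y_i|<\tfrac12(1-\kappa)\sqrt{\log m}\Big\}=\P\{Y\in B\}\le m^{-1/2}\to0.
\end{equation}
For fixed $h>0$ and large $m$, the supremum of $|X(t)-X(s)|/w(t,s)$ over the pairs in $P$ with $0<|t-s|<h$ is at least $\max_i|Y_i|/((A+o(1))\sqrt{\log m})$. By \eqref{cube}, it is a.s.\ at least $(1-\kappa)/(2A)$. Now let $h\to0$.
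\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
Let Assumption \ref{a:sigma} hold, and let $h>0$ be small. Consider either of the settings
\begin{itemize}
\item[\textup{(a)}] $Q=I$, $v=1$ and $L=\log(1/\psi(h))$;
\item[\textup{(b)}] $Q=\{t\in I:\phi(t-t_0)<h\}$, $v=\psi(h)$ and any $L\ge1$.
\end{itemize}
Put $S(h)=\sup\{|X(t)-X(s)|:t,s\in Q,\ \phi(t-s)<h\}$. Then
\begin{equation}\label{chain}
S(h)\le64\,C_2\bigg(h\sqrt L+\int_0^{e^{-L}}\frac{\psi^{-1}(vr)\dd r}{r\sqrt{\log(1/r)}}\bigg)
\end{equation}
outside an event of probability at most $ce^{-5L}$, where $c$ depends only on $I$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $L_j=2^jL$ and $\varepsilon_j=h\wedge2\psi^{-1}(ve^{-L_j})$. Then $\varepsilon_j\downarrow0$, and $\psi(\varepsilon_j)\ge ve^{-L_j}$ by \eqref{inv} and the bound $\psi(h)\ge ve^{-L}$. The set $Q$ is a box, whose sides in setting (b) are at most $2\phi_i^{-1}(h)$. Cut it into $\lesssim v/\psi(\varepsilon_j)\le e^{L_j}$ boxes with sides at most $\phi_i^{-1}(\varepsilon_j)$, and let $Q_j$ consist of one point from each. Every $t\in Q$ then has an approximation $\pi_jt\in Q_j$ with $\phi(t-\pi_jt)\le\varepsilon_j$.

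By the Gaussian tail bound, outside an event of probability $\lesssim\sum_je^{3L_j}e^{-8L_j}\lesssim e^{-5L}$ we have
\[
|X(p)-X(q)|\le4\sigma(p,q)\sqrt{L_j}\qquad\text{for all }j\ge0,\ p\in Q_j,\ q\in Q_j\cup Q_{j+1}.
\]
If $t,s\in Q$ and $\phi(t-s)<h$, then $\sigma(\pi_0t,\pi_0s)\le3C_2h$ and $\sigma(\pi_jt,\pi_{j+1}t)\le2C_2\varepsilon_j$. Telescoping along $\pi_jt\to t$ and $\pi_js\to s$ yields
\[
S(h)\le28\,C_2h\sqrt L+16\,C_2\sum_{j\ge1}\varepsilon_j\sqrt{L_j}.
\]
This proves \eqref{chain}, since the interval $[e^{-L_j},e^{-L_{j-1}}]$ contributes at least $\frac12\varepsilon_j(2-\sqrt2)\sqrt{L_j}\ge\frac14\varepsilon_j\sqrt{L_j}$ to the integral there.
\end{proof}

\section{Proofs of general results}\label{s:pf:general}

We prove Theorems \ref{th:um:aniso} and \ref{th:lm:aniso} together. Let $L(h)=\log(1/\psi(h))$ for the first and $L(h)=\ell(1/\psi(h))$ for the second, and take $w(t,s)=\phi(t-s)\sqrt{L(\phi(t-s))}$. Since $L(0+)=\infty$, Lemma \ref{lem:01} shows that $\Lambda$ is a.s.\ equal to a constant $C$.

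\subsection{Finiteness}
Use setting (a) of Lemma \ref{lem:upper} for the first theorem and setting (b) for the second. In (a), the integral in \eqref{chain} is at most $(C_3+o(1))h\sqrt{L(h)}$. In (b), it is at most $(2C_4+o(1))h\sqrt{L(h)}$ for every $L\ge1$, because $\log(2/r)\le2\log(1/r)$ when $r\le1/e$.

Take $h=2^{-n}$ and $L=L(h)$. By \eqref{psi:bd}, $L\ge\log n-O(1)$, so the Borel--Cantelli lemma shows that a.s.\ \eqref{chain} holds for all large $n$. If $h/2\le\phi(t-s)<h$, then $w(t,s)\ge\frac12h\sqrt{L(h)}$. Hence $C\le128\,C_2(1+C_3)$ in Theorem \ref{th:um:aniso}, and $C\le128\,C_2(1+2C_4)$ in Theorem \ref{th:lm:aniso}.

\subsection{Positivity}\label{s:pos}
For Theorem \ref{th:um:aniso}(ii), let $R=\psi^{-1}(A_0\psi(h)^\rho)$. In a fixed box in the interior of $I$, take a grid with spacing $\phi_i^{-1}(R)$ in direction $i$. Distinct grid points satisfy $\phi(s-s')\ge R$, and by \eqref{inv} their number is $m\gtrsim1/\psi(R)\gtrsim\psi(h)^{-\rho}$. Pair each grid point $s$ with $t=s+(\phi_1^{-1}(h),0,\dots,0)$. Then $\phi(t-s)=h$, and $L(h)\le\rho^{-1}\log m+O(1)$. As $h\to0$, Lemma \ref{lem:lower} applies with $A=1/(C_1\sqrt\rho)$.

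For Theorem \ref{th:lm:aniso}(ii), take the pairs $(t_n,t_0)$ with $m<n\le2m$. In both cases $L(\phi(t_n-t_0))=\gamma\log m+O(1)$, so Lemma \ref{lem:lower} applies with $A=\sqrt\gamma/C_1$.

Thus $C>0$ in both theorems.

\subsection{The numerical constants}
The remaining sections need only the finiteness and positivity just proved. To reach the stated constants we use two standard inequalities, in the same roles as in \cite{LZ}.

Slepian's lemma \cite{S62} states that $\max_iY_i$ stochastically dominates $\max_iZ_i$ if $Y,Z$ are centered Gaussian vectors with unit variances and $\E[Y_iY_j]\le\E[Z_iZ_j]$ for all $i,j$. Take $Z_i=\sqrt\kappa\,\xi_0+\sqrt{1-\kappa}\,\xi_i$, with $\xi_0,\xi_1,\dots$ independent and standard normal. Then $\max_{i\le m}Z_i/\sqrt{\log m}\to\sqrt{2(1-\kappa)}$ in probability. Using this in place of \eqref{cube} improves the conclusion of Lemma \ref{lem:lower} to $\Lambda\ge\sqrt{2(1-\kappa)}/A$. With the values of $A$ from Section \ref{s:pos}, these are the stated lower bounds.

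Borell's inequality (\cite{Borell}, \cite[Lemma 3.1]{LT}) concerns the supremum $S$ of the absolute values of a countable centered Gaussian family with variances at most $b^2$. It states that $\P\{S\le M\}\ge1/2$ implies $\P\{S>M+by\}\le e^{-y^2/2}$ for $y>0$. For $S(h)$ in setting (b), Lemma \ref{lem:upper} with a large \emph{fixed} $L$ allows
\[
M=(128\,C_4+o(1))\,C_2h\sqrt{L(h)},\qquad b=C_2h.
\]
Let $q>1$, $h=q^{-n}$ and $y^2=2q\log\log(1/h)$. The Borel--Cantelli lemma gives, as before,
\[
C\le q\,C_2\big(128\,C_4+\sqrt{2q\eta}\big),\qquad\eta=\limsup_{h\to0^+}\frac{\log\log(1/h)}{L(h)}.
\]
By \eqref{psi:bd}, $\eta\le1$ in Case (1) and $\eta=0$ in Case (2). Letting $q\downarrow1$ finishes the proof. \qed

\section{Proofs of Theorems \ref{th:um} and \ref{th:lm}}\label{s:pf:main}

Both limits are a.s.\ constant by Lemma \ref{lem:01}. Replacing $\varphi(r)$ by $(1+r)\varphi(r)$ affects neither the hypotheses nor the limits, so we may assume that $\varphi$ is strictly increasing. Take $\phi_i=\varphi$ for all $i$. Then
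\[
\phi(t-s)=\varphi(|t-s|_\infty)\asymp\varphi(|t-s|),\qquad\psi(\varphi(r))=r^N,
\]
where the comparison follows from regular variation. The denominators in Theorem \ref{th:um:aniso} and in Case (1) of Theorem \ref{th:lm:aniso} are thus comparable to those in Theorems \ref{th:um} and \ref{th:lm}. It remains to check the hypotheses of the general theorems.

The substitution $r\mapsto r^N$ shows that \eqref{um:phi} implies $C_3<\infty$ and that \eqref{lm:phi} implies $C_4<\infty$. For jointly Gaussian variables, $\Var(Y\mid Z)=(1-\Corr(Y,Z)^2)\Var Y$. So \eqref{um:cv} and \eqref{lm:cv}, in which we may take $C_0\le1$, bound the relevant correlations by $\kappa=\sqrt{1-C_0}$.

Put $A_0=(a_0N^{\rho/2})^N$ and $h=\varphi(r)$. The points in Theorem \ref{th:um:aniso}(ii) then satisfy $|t-s|\vee|t'-s'|\le\sqrt Nr$ and $|s-s'|\ge a_0(\sqrt Nr)^\rho$, so \eqref{um:cv} applies to them. For Theorem \ref{th:lm:aniso}(ii), we have $\psi(\phi(t_n-t_0))\asymp a^{-Nn}$, which is Case (1) with $\gamma=1$. \qed

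\section{Linear SPDEs}\label{s:SPDE}

Let $2H\alpha=3$ and $\theta=1/\alpha\in[1/2,2/3)$. The mild solution $u(t,x)$ is the Wiener integral of $(r,y)\mapsto G(t-r,x-y)\mathbf 1_{[0,t]}(r)$, where $G(t,\cdot)$ has Fourier transform $e^{-t|\xi|^\alpha}$. The space-time Fourier transform of this integrand is $F_{t,x}(\tau,\xi)/(|\xi|^\alpha+i\tau)$, where
\[
F_{t,x}(\tau,\xi)=e^{ix\xi}\big(e^{it\tau}-e^{-t|\xi|^\alpha}\big).
\]
Plancherel's theorem gives, for a constant $c_H>0$,
\begin{equation}\label{cov}
\E[u(t,x)u(s,y)]=\int_{\R^2}F_{t,x}\overline{F_{s,y}}\dd\mu,\qquad
{\rm d}\mu=c_H\frac{|\tau|^{1-2H}\dd\tau\dd\xi}{\tau^2+|\xi|^{2\alpha}}.
\end{equation}
By scaling and $2H\alpha=3$, the two marginals of $\mu$ are constant multiples of
\begin{equation}\label{marg}
|\tau|^{-1-2\theta}\dd\tau\qquad\text{and}\qquad|\xi|^{-3}\dd\xi.
\end{equation}

\subsection{Increments}
The next two lemmas hold uniformly for times in a compact subset of $(0,\infty)$ and for $x,y\in\R$.

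\begin{lemma}\label{lem:time}
There is $c>0$ such that $\|u(t,x)-u(s,x)\|_2=c|t-s|^\theta+O(|t-s|)$. As the lengths of two time intervals tend to $0$, the correlation of the increments of $u(\cdot,x)$ over them differs by $o(1)$ from that of fractional Brownian motion of index $\theta$.
\end{lemma}

\begin{proof}
Apart from the factor $e^{ix\xi}$, the function $F_{t,x}-F_{s,x}$ is the difference of $e^{it\tau}-e^{is\tau}$ and $e^{-t|\xi|^\alpha}-e^{-s|\xi|^\alpha}$. By \eqref{marg} and scaling, the first term has $L^2(\mu)$ norm exactly $c|t-s|^\theta$. By polarization, such terms have the correlations of fractional Brownian increments. The second term has squared norm
\[
\lesssim|t-s|^2\int_\R|\xi|^{2\alpha-3}e^{-2(t\wedge s)|\xi|^\alpha}\dd\xi\lesssim|t-s|^2=o(|t-s|^{2\theta}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:space}
Let $D_h(x)=(u(t,x+h)-u(t,x))/h$. For $0<h\le k\le1/e$:
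\begin{itemize}
\item[\textup{(i)}] $\|D_h(x)\|_2^2\asymp\log(1/h)$ and $|\E[D_h(x)D_k(x)]|\lesssim\log(1/k)$;
\item[\textup{(ii)}] $\|D_h(x)-D_h(y)\|_2^2\gtrsim\log(1/h)-4$ if $|x-y|\ge\sqrt h$;
\item[\textup{(iii)}] $\|D_h(x)-D_k(x)\|_2^2\lesssim\log(k/h)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $1-e^{-t|\xi|^\alpha}\le|F_{t,x}|\le2\wedge t(|\tau|+|\xi|^\alpha)$. Integrating over $\tau$ in \eqref{cov} and using \eqref{marg}, we see that $u(t,\cdot)$ is stationary, with an even spectral density $f$ satisfying
\[
f(\xi)\lesssim1\wedge|\xi|^{-3}\quad(\xi\in\R),\qquad f(\xi)\gtrsim|\xi|^{-3}\quad(|\xi|\ge1).
\]
The variable $D_h(x)$ corresponds to $i\xi e^{ix\xi}g(h\xi)$ in $L^2(f(\xi)\dd\xi)$, where $g(v)=\int_0^1e^{ivr}\dd r$. Both $|g(v)|$ and $|g'(v)|$ are at most $1\wedge(2/|v|)$, and $|g|\ge1/2$ on $[-1,1]$.

(i) The variance is $\gtrsim\int_1^{1/h}\xi^{-1}\dd\xi=\log(1/h)$. The covariance, including the case $k=h$, has absolute value
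\[
\lesssim\int_0^\infty\Big(1\wedge\frac1\xi\Big)\Big(1\wedge\frac1{k\xi}\Big)\dd\xi=2+\log(1/k).
\]

(ii) Keep only the frequencies in $[h^{-1/2},h^{-1}]$ and integrate by parts:
\[
\|D_h(x)-D_h(y)\|_2^2\gtrsim\int_{h^{-1/2}}^{h^{-1}}\frac{1-\cos((x-y)\xi)}{\xi}\dd\xi\ge\frac12\log\frac1h-\frac{2\sqrt h}{|x-y|}.
\]

(iii) Let $\delta=\log(k/h)$. For $\xi>0$, the difference $|g(h\xi)-g(k\xi)|$ is both $\lesssim1\wedge\delta$ and $\lesssim k\xi\wedge1\wedge(h\xi)^{-1}$. Multiplying these bounds gives
\[
\|D_h(x)-D_k(x)\|_2^2\lesssim(1\wedge\delta)\int_0^\infty\Big(k\xi\wedge1\wedge\frac1{h\xi}\Big)\frac{{\rm d}\xi}{\xi}=(1\wedge\delta)(2+\delta)\le3\delta.\qedhere
\]
\end{proof}

By these lemmas, $u$ satisfies Assumption \ref{a:sigma} on each compact rectangle in $(0,\infty)\times\R$, with $\phi_1(r)=r^\theta$ and $\phi_2(r)=r\sqrt{\log_+(1/r)}$. We work with the continuous version given by Kolmogorov's criterion. Lemma \ref{lem:01} shows that $K_3,\dots,K_8$ are a.s.\ constant.

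Both functions $\phi_i(r)/\sqrt r$ are non-decreasing, so for $0<r\le1$,
\[
\psi(rh)\ge r^4\psi(h),\qquad\psi^{-1}(rx)\le r^{1/4}\psi^{-1}(x).
\]
The second inequality gives $C_3=C_4=0$. The first, together with \eqref{psi:bd}, gives $\log(1/\psi(h))\asymp\log(1/h)$. Part (i) of Theorems \ref{th:um:aniso} and \ref{th:lm:aniso} therefore shows that $K_5$ and $K_8$ are finite, for every rectangle. Restricting to lines in a large enough rectangle, we find that $K_3$, $K_4$ and $K_7$ are finite too.

\subsection{Proof of Theorem \ref{th:um:SPDE}}
Only positivity remains. In $J$ for $K_3$, and in $I$ for $K_4$, take $m\asymp h^{-1/2}$ intervals of length $h$ whose left endpoints are spaced $\sqrt h$ apart. In both cases the increments over these intervals satisfy $w\asymp\sigma\sqrt{\log m}$. By Lemma \ref{lem:lower}, it suffices to keep their correlations away from $1$ as $h\to0$.

In space, stationarity and Lemma \ref{lem:space}(i)--(ii) give
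\[
1-\Corr(D_h(x),D_h(y))=\frac{\|D_h(x)-D_h(y)\|_2^2}{2\|D_h(x)\|_2^2}\gtrsim1.
\]
In time, fractional Brownian increments of length $h$ with left endpoints $ph$ apart have correlation
\[
\tfrac12\big((p+1)^{2\theta}-2p^{2\theta}+(p-1)^{2\theta}\big)=O(p^{2\theta-2}).
\]
Here $p\ge h^{-1/2}$, so our correlations tend to $0$ by Lemma \ref{lem:time}. Thus $K_3,K_4>0$, and restriction to a line gives $K_5>0$. \qed

\subsection{Proof of Theorem \ref{th:lm:SPDE}}
Fix a large number $a$. For $m<n\le2m$, take the increments starting at $z_0$ of length $\exp(-a^n)$ in space for $K_6$, and of length $a^{-n}$ in time for $K_7$. Again $w\asymp\sigma\sqrt{\log m}$ in both cases.

The spatial correlations are $O(a^{-1/2})$ by Lemma \ref{lem:space}(i). Two fractional Brownian increments with the same left endpoint and length ratio $p\ge a$ have correlation
\[
\frac{1+p^{2\theta}-(p-1)^{2\theta}}{2p^\theta}=O(a^{\theta-1}).
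\]
By Lemma \ref{lem:time}, we can therefore choose $a$ so that all the correlations are at most $1/2$ for large $m$. Lemma \ref{lem:lower} gives $K_6>0$ and $K_8\ge K_7>0$.

It remains to show that $K_6<\infty$. With $t=t_0$, define
\[
V(0)=0,\qquad V(r)=r\,D_{\exp(-1/r)}(x_0)\quad(0<r\le1).
\]
By Lemma \ref{lem:space}(i) and (iii), $\|V(r)\|_2\lesssim\sqrt r$ and, for $0<s<r\le1$,
\[
\|V(r)-V(s)\|_2\lesssim\frac{r-s}{\sqrt r}+s\sqrt{\frac1s-\frac1r}\le2\sqrt{r-s}.
\]
So $V$ has a continuous version on $[0,1]$, which a.s.\ coincides with $V$ because $V$ is continuous on $(0,1]$. Theorem \ref{th:lm:aniso}(i), with $N=1$ and $\phi_1(r)=\sqrt r$, yields
\[
V(r)=O\big(\sqrt{r\log\log(1/r)}\big)\quad\text{a.s.\ as }r\to0^+.
\]
Substituting $r=1/\log(1/h)$ gives $D_h(x_0)=O\big(\sqrt{\log(1/h)\log\log\log(1/h)}\big)$ a.s. Increments to the left of $x_0$ obey the same bound, since the law of $u(t_0,\cdot)$ is invariant under reflection about $x_0$. \qed

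\end{document}
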